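\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mk}{^{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{A Quasi-Polynomial Rectification of $A_{\infty}$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $A_\infty$-algebra over a field, nilpotent of height $h$, whose
operations are written with $N$ symbols. We construct a quasi-isomorphic DG
algebra of dimension $(h+N)^{O(\log h)}$; the standard rectifications have
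dimension exponential in $h$. The same bound holds for directed
$A_\infty$-categories with $h$ objects. As an application, we compute tensor
products of $A_\infty$-algebras in quasi-polynomial time.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an $A_\infty$-algebra over a field, given by a list of $N$ symbols.
Suppose that $A$ is connected with top degree $h$ or, more generally, nilpotent
of height $h$. We prove that $A$ is quasi-isomorphic to a DG algebra of
dimension $(h+N)^{O(\log h)}$, which can be computed within the same bound
(Theorem \ref{algebra}). So higher homotopies never shorten the description of
such an algebra by more than a quasi-polynomial amount. This follows from our
main construction, which rectifies a directed $A_\infty$-category with $n$
objects in dimension $(n+N)^{O(\log n)}$ (Theorem \ref{main}). It gives a model
for the tensor product $A\otimes B$ whose $q^{th}$ operation is evaluated in
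time quasi-polynomial in the data of $A$ and polynomial in $q$ and the data of
$B$ (Theorem \ref{tensor}). An appendix shows that the operations defined by the
diagonal on the associahedra compute the permanent, so the change of model is
essential under a standard complexity hypothesis.

The tensor product of $A_\infty$-algebras was made explicit by Saneblidze and
Umble \cite{SU0}, \cite{SU1}; see also \cite{MS}, \cite{MTTV}, \cite{LOT}. In
arity $q$ their formula has $(27/4)^{q-o(q)}$ terms \cite{BCP}, and machine
computations have proceeded by listing them \cite{VJ}. Alternatively one can
rectify the factors first, as Amorim does \cite{Amorim}. Finite dimensional
rectifications were obtained by Bodzenta \cite{Bodzenta} for directed categories
and by Raedschelders and Stevenson \cite{RS} for connective algebras. However,
the bar-cobar and Yoneda constructions have exponential size, and we know of no
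earlier subexponential bound, even when $m_q=0$ for $q>3$. Our passage from
categories to algebras is the Auslander construction of Kuznetsov and Lunts
\cite{KL} (cf.\ \cite{Orlov}). Repeated halving is a familiar source of
logarithms in circuit complexity \cite{VSBR} and in the growth of algebras
\cite{SB}; here we use it to build and truncate injective resolutions.

We do not know whether a polynomial bound is possible. Also, our tensor product
depends on the algebra $A$ and does not define a new diagonal on the
$A_\infty$-operad.

\section{Directed $A_\infty$-Categories}

Vector spaces are $\mathbb Z$-graded over a field $\kk$, and differentials have
degree $-1$. A \emph{directed $A_\infty$-category} $\cA$ with objects, or
\emph{vertices}, $0,\dots,n-1$ consists of finite dimensional spaces $A(i,j)$
for $i<j$ and operations $m_q$, $q\ge1$, satisfying Stasheff's relations.
Products are written from left to right. Identities are adjoined formally when
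needed.

Choose homogeneous bases of the suspensions $\uparrow\! A(i,j)$ and call their
elements \emph{letters}. A \emph{word} is a composable sequence of letters; the
empty word at the vertex $x$ is $e_x$. Let $C$ be the span of all words and
$C_+$ the span of the nonempty ones. The operations amount to one map
$\beta:C_+\to\ \uparrow\!A$ of degree $-1$. Deconcatenation and the coderivation
$d_C$ determined by $\beta$ make $C$ a DG coalgebra, the bar construction. We
write $\beta_c(v)$ for the coefficient of the letter $c$ in $\beta(v)$.

The cobar construction $U=\Omega C$ is a directed DG category, and the universal
twisting cochain $\tau:C\to U$ is an $A_\infty$-quasi-isomorphism $\cA\to U$.
Moreover, $A_\infty$-quasi-isomorphisms are invertible up to homotopy
\cite{LH}. Note that $\dim U(0,n-1)=3^{n-2}$ even when every $A(i,j)$ is a line.

\begin{definition}
Regard $C_+$ as an algebra under concatenation. A \emph{recognizer} of $\cA$ is
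a quotient algebra $\Gamma$ of $C_+$, graded by degree and by endpoints, through
which $\beta$ factors. We say that $\cA$ has \emph{size at most $N$} if
$\dim A+\dim\Gamma\le N$ for some recognizer $\Gamma$. The same definition
applies to $A_\infty$-algebras.
\end{definition}

\begin{example}\label{sizes}
Let $\dim A=d$. If $m_q=0$ for $q>k$, the words of length at most $k$ span a
recognizer, and the size is at most $(k+1)d^k$. If the words on which $\beta$ is
nonzero contain $\ell$ letters in all, their subwords span a recognizer, and the
size is at most $d+\ell^2$, whatever the arities.
\end{example}

\begin{example}
No subexponential bound holds in terms of $\dim A$ alone. Over $\mathbb F_2$,
take vertices $0,\dots,n$, let $\dim A(i-1,i)=2$ and $\dim A(0,n)=1$, and let
$m_n$ be the only operation. This gives at least $2^{2^n}/6^n$ quasi-isomorphism
classes, even after gradings are forgotten. There are at most
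$(n+1)^{2D}2^{D^3+D^2}$ ungraded directed differential categories of dimension
$D$ on these vertices, so some classes require $D\ge2^{n/3-1}$ for large $n$.
\end{example}

Fix a recognizer $\Gamma$. An algorithm receives the multiplication table of
$\Gamma$ together with the maps $\uparrow\!A\to\Gamma\to\ \uparrow\!A$, and its
running time is the number of field operations.

Identify words with their dual basis. Then functionals on words are multiplied
by the rule $(\varphi\psi)(v)=\sum_{v=v'v''}\varphi(v')\psi(v'')$. Let $W$ be
the span of $\Gamma^*$ and the $e_x$. Then $\dim W\le n+N$, and:
\begin{enumerate}
\item[(W1)] $W$ is spanned by functionals that are homogeneous in degree and
endpoints, each of which is some $e_x$ or vanishes on empty words.
\item[(W2)] For $\varphi\in W$ and a fixed word $v$, the function
$(p,p')\mapsto\varphi(pvp')$ lies in $W\otimes W$.
\item[(W3)] Every $\beta_c$ lies in $W$.
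\end{enumerate}
By (W2), $W$ is stable under the \emph{right quotient}
$\varphi\mapsto\varphi_c$, where $\varphi_c(p)=\varphi(pc)$, and under the
analogous left quotient. Whenever we span a space by products of elements of
$W$, the factors are chosen as in (W1).

\section{A DG Model $E(\cA)$}\label{construction}

Adding zero objects, assume that $n=2^L$ with $L\ge1$. For $0\le r\le L$, let
$B_r(j)$ be the block of the form $\{k2^r,\dots,(k+1)2^r-1\}$ that contains $j$.
The \emph{level} of a vertex $x\le j$, relative to $j$, is the least $r$ such
that $x\in B_r(j)$. Only $j$ has level $0$. For $r\geq 1$, level $r$ is the left
half of $B_r(j)$ when $j$ lies in the right half, and is empty otherwise. Levels
weakly decrease along a word ending at $j$. Such a word visits level $r\ge1$ if
and only if one of its letters \emph{leaves} that level, and this letter is
unique.

Let $\Lambda$ be the exterior algebra on $\varepsilon_1,\dots,\varepsilon_L$,
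each of degree $-1$. Give the left $C$-comodule $\Lambda\otimes Ce_j$ the
differential $(\varepsilon_1+\dots+\varepsilon_L)\otimes1+1\otimes d_C$.
Consider the elements $\varepsilon_{r_1}\cdots\varepsilon_{r_g}\otimes v$ in
which $v$ misses one of the levels $r_1,\dots,r_g$. They span a DG subcomodule,
because $d_C$ and the coaction only delete vertices. Let $I_j$ be the quotient.

Move each $\varepsilon_r$, with the Koszul sign, next to the letter $a$ that
leaves level $r$, and write $a\mk=\varepsilon_ra$. Then $I_j$ has a basis of
\emph{marked words}: words ending at $j$ in which some of the letters that leave
a level are marked. The coaction sends $v$ to $\sum q\otimes v'$, summed over
the factorizations $v=qv'$ with $q$ unmarked. The differential $d$ is the sum of
the following replacements of subwords:
\begin{equation}\label{moves}
\begin{array}{ll}
a\mapsto a\mk, & a\text{ an unmarked letter that leaves a level};\\[2pt]
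v\mapsto\beta(v), & v\text{ nonempty and unmarked};\\[2pt]
q\,a\mk z\mapsto-(-1)^{|q|}\beta(qaz)\mk, & q,z\text{ unmarked, }q\text{ within one level}.
\end{array}
\end{equation}
A replacement preceded by the prefix $p$ has the further sign $(-1)^{|p|}$. Any
other application of $\beta$ would delete a marked level, and so gives zero. Let
$I_j^s$ be the quotient of $I_j$ by the words marked at some level $>s$.

\begin{definition}
For $i<j$, let $s$ be the level of $i$ relative to $j$ and set
\[
S(i,j)=\Hom_C(I_i^s,I_j^s),\qquad Df=d\circ f-(-1)^{|f|}f\circ d .
\]
The elements of $S(i,j)$ are said to have \emph{level} $s$.
\end{definition}

As a graded comodule, $I_j^s$ is cofree on $e_j$ and the words whose first
letter is marked. If such a word starts at a vertex $\le i$, its first letter
leaves level $s$. Hence
\[
S(i,j)=\bigoplus_{a:\,x\to y}e_xI_i^*\otimes e_yI_j,
\]
where $a$ runs over the letters that leave level $s$. We write
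$f=[\varphi|a|z]$ for the element $\varphi\otimes z$ of the summand indexed by
$a$. It acts by
\begin{equation}\label{action}
f(v)=\sum_{v=pu}(-1)^{|p||f|}\varphi(u)\;p\,a\mk z,
\end{equation}
where $p$ has no mark at a level $\le s$. This changes only vertices in
$B_s(j)$, and the levels $>s$ are the same for $i$ and $j$. Therefore $f$
extends linearly over $\varepsilon_{s+1},\dots,\varepsilon_L$ to a comodule map
$I_i\to I_j$. The extension is again given by (\ref{action}), and extension
commutes with $D$.

Let $f\in S(i,j)$ and $g\in S(j,l)$ have levels $s$ and $t$. Then $s\ne t$,
since $j$ lies in the right half of $B_s(j)$ and in the left half of $B_t(j)$.
The elements of $S(i,l)$ have level $\max(s,t)$, and $g\circ f$ is the extension
of one of them. So $S$ is a directed DG category with product
$fg=(-1)^{|f||g|}g\circ f$. Projecting to cogenerators gives
\begin{equation}\label{product}
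\begin{array}{ll}
g\circ[\varphi|a|z]=\pm[\varphi|a|g(z)] & \text{if } s>t,\\[2pt]
[\varphi|a|z]\circ f=[\varphi\circ f|a|z] & \text{if } s<t.
\end{array}
\end{equation}
Similarly, for a marked word $z$,
\begin{equation}\label{differential}
D[\varphi|a|z]=\pm[\varphi\circ d|a|z]\pm[\varphi|a|dz]
+\sum\pm\,\beta_c(qaz')\,[q\varphi|c|z''].
\end{equation}
The sum runs over letters $c$, unmarked words $q$ within level $s$, and
factorizations $z=z'z''$ with $z'$ unmarked. Its signs, and the two before it,
depend only on the degrees of $[\varphi|a|z]$, $a$ and $q$.

The category $S$ is still exponentially large. One may think of $\varphi$ as
recording letters that an operation has used before they were supplied, and of
$z$ as recording letters that were supplied but not yet used. We shall see that
a bounded amount of information per level suffices on each side.

Let $W_r\subset W$ consist of the functionals supported in $B_r(j)$. Let $M_r$
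be the span of the marked letters from the left half of $B_r(j)$ to its right
half. In the algebra of functionals on marked words, set
\[
G_r(j)=
\begin{cases}
W_r+W_r^2M_rW_r, & j\text{ in the right half of }B_r(j),\\
W_r^2, & j\text{ in the left half of }B_r(j).
\end{cases}
\]
In both cases $G_r(j)$ contains $W_r$, and hence every $e_x$ with $x\in B_r(j)$.

\begin{definition}
For $0\le T\le L$, the space of \emph{short functionals} is
\[
\Sigma_j^T=G_T(j)\cdots G_1(j)\,e_j\subset I_j^* .
\]
Thus $W_Te_j\subset\Sigma_j^T\subset\Sigma_j^L$. Let $Z_j\subset I_j$ be the
annihilator of $\Sigma_j^L$. If $S(i,j)$ has level $s$, define
\begin{align*}
S_0(i,j)&=\operatorname{span}\{[\varphi|a|z]:\varphi\in\Sigma_i^{s-1}\},\\
J(i,j)&=\operatorname{span}\{[\varphi|a|z]:\varphi\in\Sigma_i^{s-1},\ z\in Z_j\}.
\end{align*}
For a graded subspace $Y\subset S$ write $Y^\circ=\{f\in Y:Df\in Y\}$, and set
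\[
E(\cA)=S_0^\circ/J^\circ .
\]
\end{definition}

\begin{example}
Let $n=4$, and let $a_i$ be a closed letter from $i-1$ to $i$. Up to signs,
$a_1$, $a_2$ and $a_3$ are represented by
\[
[e_0|a_1|e_1],\qquad [e_1|a_2|e_2]+\sum_{a:\,0\to1}[a\mk|\beta(aa_2)|e_2],\qquad
[e_2|a_3|e_3].
\]
Their product is $[e_0|\beta(a_1a_2)|a_3\mk]$ in either bracketing. The first
multiplication has been carried out and the second has been postponed.
\end{example}

We can now state the main theorem; its proof occupies Section \ref{proof}.

\begin{theorem}\label{main}
Let $\cA$ be a directed $A_\infty$-category of size at most $N$ with $n=2^L$
objects. Then $E(\cA)$ is a directed DG category, there is an
$A_\infty$-quasi-isomorphism $\cA\to E(\cA)$, and
\[
\dim E(\cA)\le(n+N)^{8L+3}.
\]
The structure constants of $E(\cA)$ and the induced isomorphism on homology can
be computed in time $(n+N)^{O(L)}$.
\end{theorem}

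\section{A Proof of Theorem \ref{main}}\label{proof}

We use Gaussian elimination in the following form. Suppose that a complex is a
direct sum $Y'\oplus Y''$ of graded spaces and that the component
$\theta:Y'\to Y''$ of its differential is invertible. Then the map equal to
$\theta^{-1}$ on $Y''$ and to zero on $Y'$ is a contracting homotopy.

Apply this to $I_j/\kk e_j$, where $Y'$ and $Y''$ are spanned by the words whose
last letter is unmarked and marked, respectively. By (\ref{moves}),
$\theta=\delta+\mu$. Here $\delta$ marks the last letter, and $\mu$ applies the
third replacement to a final segment $qa\mk z$ with $z$ nonempty. Since $\delta$
is invertible and $\mu$ shortens words, $\theta$ is invertible. With
$\sigma=\delta^{-1}$, the contracting homotopy is
\[
\kappa=\sum_{m\ge0}(-1)^m(\sigma\mu)^m\sigma .
\]
Extend $\sigma$, $\mu$ and $\kappa$ by zero to all of $I_j$. They preserve
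initial vertices.

\begin{lemma}\label{kappa}
If $\varphi\in\Sigma_j^T$, then $\varphi\circ\kappa\in\Sigma_j^T$. Consequently
$\kappa(Z_j)\subset Z_j$.
\end{lemma}

\begin{proof}
Let $c$ be an unmarked letter from a vertex $x$ of level $\rho$ to $j$. If
$\rho>T$, then $\varphi_c=0$. Otherwise we claim that
\begin{equation}\label{strip}
\varphi_c\in G_T\cdots G_{\rho+1}W_\rho\,e_x .
\end{equation}
We may assume that $\varphi=g_T\cdots g_1e_j$, where each $g_r\in G_r$ is a
product of one of the permitted forms. Then $\varphi_c=0$ unless the last factor
that is not an empty word is an element $w\in W$. Suppose that $w$ occurs in
$g_r$. We obtain $\varphi_c$ by replacing $w$ with $w_c$ and the later factors
with $e_x$. If the result is nonzero, then $x\in B_r(j)$, so $r\ge\rho$. When
$r>\rho$, the claim follows because $e_x$ lies in
$G_{r-1},\dots,G_{\rho+1}$ and $W_\rho$. When $r=\rho$, level $\rho$ is nonempty,
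so $G_\rho=W_\rho+W_\rho^2M_\rho W_\rho$. The last factor of the second summand
starts below level $\rho$ and cannot involve $c$. Hence $g_\rho\in W_\rho$, and
(\ref{strip}) holds.

Now
\[
\varphi\circ\sigma=\sum_c\pm\,\varphi_c\,c\mk
\qquad\text{and}\qquad
\varphi\circ\sigma\mu=\sum_c\pm\,\varphi_c\,\gamma_c ,
\]
where $\gamma_c$ is the functional $qa\mk z\mapsto(-1)^{|q|}\beta_c(qaz)$ on the
words in which $a$ leaves level $\rho$, $q$ and $z$ are unmarked, and $z$ is
nonempty. Both $c\mk$ and $\gamma_c$ lie in $W_\rho M_\rho W_\rho$, by
(W1)--(W3). By (\ref{strip}), every summand lies in
$G_T\cdots G_\rho e_j\subset\Sigma_j^T$. So composition with $\sigma$ and with
$\sigma\mu$ preserves $\Sigma_j^T$, and the lemma follows.
\end{proof}

The next lemma explains why repeated multiplication does not lengthen short
functionals.

\begin{lemma}\label{short}
Let $f\in S_0(i,j)$ have level $s\le T$, and let $\varphi\in\Sigma_j^T$. Then
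$\varphi\circ f\in\Sigma_i^T$. If $f\in J$, then $\varphi\circ f=0$.
\end{lemma}

\begin{proof}
Take $f=[\psi|a|z]$ and $\varphi=g_T\cdots g_1e_j$ as above. Every word in the
image of $f$ contains $a\mk\in M_s$. So $\varphi\circ f=0$ unless
$g_s=ww'a\mk w''$ with $w,w',w''\in W_s$. In that case (\ref{action}) gives
\begin{equation}\label{pullback}
\varphi\circ f=\pm\,(w''g_{s-1}\cdots g_1e_j)(z)\;\cdot\;
g_T\cdots g_{s+1}\,(ww')\,\psi .
\end{equation}
For $r>s$ we have $G_r(i)=G_r(j)$. Since $i$ lies in the left half of $B_s(i)$,
we have $ww'\in G_s(i)$. Finally, $\psi\in\Sigma_i^{s-1}$. Hence
$\varphi\circ f\in\Sigma_i^T$. The functional evaluated at $z$ lies in
$\Sigma_j^s$, so the scalar vanishes when $z\in Z_j$.
\end{proof}

\begin{lemma}\label{ideal}
$S_0$ is closed under products, and $J$ is a two-sided ideal of $S_0$.
\end{lemma}

\begin{proof}
Let $f\in S_0(i,j)$ and $g\in S_0(j,l)$ have levels $s$ and $t$.

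\emph{Case I: $s>t$.} By (\ref{product}), the product replaces $f=[\varphi|a|z]$
with $\pm[\varphi|a|g(z)]\in S_0$. By Lemma \ref{short} with $T=L$, we have
$g(Z_j)\subset Z_l$, and $g(I_j)\subset Z_l$ if $g\in J$. So the product lies in
$J$ if either factor does.

\emph{Case II: $s<t$.} The product replaces $g=[\varphi|a|z]$ with
$\pm[\varphi\circ f|a|z]$. By Lemma \ref{short} with $T=t-1$, this lies in $S_0$
and vanishes if $f\in J$. If $g\in J$, it lies in $J$ because $z$ is unchanged.
\end{proof}

Each of the two truncations requires its own homotopy. In $S(i,j)$, let
\[
X_1=\operatorname{span}\{[\varphi|a|z]:\varphi(e_i)=0\},\qquad
X_2=\operatorname{span}\{[\varphi|a|e_j]\}.
\]
Both are subcomplexes by (\ref{differential}). The last sum in that formula
changes only the beginnings of $\varphi$ and $z$. We may therefore apply
Gaussian elimination to $X_1$ using the last letter of $\varphi$, and to
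$S(i,j)/X_2$ using the last letter of $z$. The resulting contracting homotopies
are
\[
\kappa_1[\varphi|a|z]=\pm[\varphi\circ\kappa|a|z],\qquad
\kappa_2[\varphi|a|z]=\pm[\varphi|a|\kappa z].
\]
These formulas define $\kappa_1$ and $\kappa_2$ on all of $S(i,j)$. By Lemma
\ref{kappa}, $\kappa_1(S_0)\subset S_0$ and $\kappa_2(J)\subset J$.

\begin{lemma}\label{exact}
The inclusion $S_0^\circ\subset S$ is a quasi-isomorphism, and $J^\circ$ is
acyclic.
\end{lemma}

\begin{proof}
The chain map $\Theta=1-D\kappa_1-\kappa_1D$ vanishes on $X_1$. Let
$f=[e_i|a|z]$. By (\ref{differential}), (W2) and (W3), the functionals occurring
in $Df$ lie in $W_{s-1}e_i\subset\Sigma_i^{s-1}$. So
$\Theta f=f-\kappa_1Df\in S_0$. Thus $\Theta$ takes values in $S_0$ and, being a
chain map, in $S_0^\circ$. For $f\in S_0^\circ$ we have $\kappa_1f\in S_0$ and
\[
D\kappa_1f=f-\Theta f-\kappa_1Df\in S_0 .
\]
So $\kappa_1$ preserves $S_0^\circ$, and $\Theta$ is a homotopy inverse of the
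inclusion.

Use the basis of words to project $S(i,j)$ onto $X_2$. For $g=[\varphi|a|z]$,
the projections of $g$ and $Dg$ are obtained by evaluating functionals from
$We_j$ at $z$. Since $We_j\subset\Sigma_j^L$, both projections vanish when
$g\in J$. Now let $f\in J$. The element $f-D\kappa_2f-\kappa_2Df$ lies in $X_2$,
and each of its three terms projects to zero. Hence
$f=D\kappa_2f+\kappa_2Df$. If $f\in J^\circ$, then $\kappa_2f\in J$ and
$D\kappa_2f=f-\kappa_2Df\in J$. So $\kappa_2$ contracts $J^\circ$.
\end{proof}

\begin{lemma}\label{type}
$S$ is quasi-isomorphic to $\cA$.
\end{lemma}

\begin{proof}
The twisted tensor product $U\otimes_\tau(-)$ is a DG functor from
$C$-comodules to left $U$-modules. Put $P_j=U\otimes_\tau I_j$. Since
$I_j/\kk e_j$ is acyclic, filtering by initial vertices shows that the inclusion
$Ue_j\to P_j$ is a quasi-isomorphism. Both modules are semifree, so it is a
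homotopy equivalence. Thus the directed DG category on the modules $P_j$ is
quasi-isomorphic to the one on the modules $Ue_j$, which is $U$.

It remains to check that $S(i,j)\to\Hom_U(P_i,P_j)$ is a quasi-isomorphism.
After restriction to $Ue_i$, this is the map
\[
S(i,j)\to e_iP_j,\qquad f\mapsto1\otimes f(e_i).
\]
It factors through the quasi-isomorphism $S(i,j)\to S(i,j)/X_1$. In
$S(i,j)/X_1$, the elements $[e_i|a|e_j]$ span a copy of the complex $A(i,j)$,
and $\kappa_2$ contracts the quotient by this copy. These elements map to
$1\otimes a\mk$. The equation
\[
d(1\otimes a)=1\otimes a\mk+1\otimes\beta(a)\pm\tau(a)\otimes e_j
\]
shows that the resulting map $A(i,j)\to e_iP_j$ is homotopic, up to sign, to the
quasi-isomorphism $A(i,j)\to U(i,j)\to e_iP_j$. We absorb this sign into the
identification with $A(i,j)$.
\end{proof}

One more lemma is needed for the algorithm. It is a standard saturation argument
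for submodules of free modules.

\begin{lemma}\label{fold}
Let $R$ be a path algebra and let $V$ be a subspace of a free right module
$Y\otimes R$ that is stable under right quotients by letters. Let $V_0\subset V$
satisfy $(V_0+\sum_cV_0c)\cap V=V_0$, both spaces being graded by terminal
vertices. Then $V_0R\cap V=V_0$.
\end{lemma}

\begin{proof}
Put $V'=V+\sum Vc$ and $V_0'=V_0+\sum V_0c$, so that $V_0'\cap V=V_0$. Right
quotients map $V'$ into $V$. Suppose that $u+\sum u_cc\in V'$, where
$u,u_c\in V_0'$ and $u_c$ ends where $c$ starts. Then $\sum u_cc\in V'$. Taking
quotients gives $u_c\in V_0'\cap V=V_0$, so $u+\sum u_cc\in V_0'$. Thus
$(V_0',V')$ also satisfies the hypotheses. The iterates $V_0',V_0'',\dots$
exhaust $V_0R$, and each meets $V$ in $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ideal} and the Leibniz rule, $S_0^\circ$ is a DG subcategory of
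$S$ and $J^\circ$ is a DG ideal of $S_0^\circ$. By Lemmas \ref{exact} and
\ref{type}, $E(\cA)$ is quasi-isomorphic to $\cA$. The isomorphism on homology
is induced by $a\mapsto\Theta[e_i|a|e_j]$.

\emph{Dimension.} Let $Q=S_0/J$, so that
\[
Q(i,j)=\bigoplus_{a:\,x\to y}e_x\Sigma_i^{s-1}\otimes(e_y\Sigma_j^L)^* .
\]
The map $f\mapsto(f,Df)$ embeds $E(\cA)$ in $Q\oplus Q$. Since
$\dim G_r\le(n+N)^4$, we have $\dim\Sigma_j^T\le(n+N)^{4L}$. Therefore
$\dim E(\cA)\le n^2N(n+N)^{8L}$.

\emph{Computation of $Q$.} Let $\Pi_g$ be the span of the products of $g$
factors, each of which is a letter, a marked letter or an element of $W$. By
(W2), $\Pi_g$ is stable under left and right quotients. We have
$\Sigma_j^T\subset\Pi_{4L}$. By (\ref{moves}), composing with $d$ splits one
factor in two and inserts at most three more. So $\Sigma_j^T\circ d$ lies in
$\Pi=\Pi_{4L+4}$.

The space $\Pi$ is spanned by $(n+N)^{O(L)}$ formal products, on which the
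quotient operators act by explicit matrices. A combination of these products is
zero exactly when all its iterated quotients vanish on empty words. Hence the
linear relations among them are found in time polynomial in their number; this
is Sch\"utzenberger's reduction of a linear representation \cite{BR}. We obtain
bases of the $\Sigma_j^T$ and of $Q$, and the product of $Q$ is given by
(\ref{product}) and (\ref{pullback}). The product and differential of
$E(\cA)\subset Q\oplus Q$ are then given by the Leibniz rule and by
$(f,g)\mapsto(g,0)$.

\emph{Computation of $E(\cA)\subset Q\oplus Q$.} Write $S_0(i,j)=Y\otimes I_j$,
where $Y$ is spanned by the pairs $(\varphi,a)$ and the tensor product respects
vertices. By (\ref{differential}), the image of $f\in S_0^\circ$ in $Q\oplus Q$
is computed from its image in $Y\otimes(\Pi\cap I_j^*)^*$. So it suffices to
find the functionals in $Y^*\otimes(\Pi\cap I_j^*)$ that vanish on $S_0^\circ$.

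Fix the degree of $f$, and with it the signs in (\ref{differential}). The second
term of that formula lies in $S_0$. So the map
$\Psi:f\mapsto Df\bmod S_0$ has the form
\[
\Psi(y\otimes z)=\sum_{z=z'z''}\psi(y,z')\otimes z'',
\]
where $\psi$ has $(n+N)^{O(L)}$ coordinates, each a known element of
$Y^*\otimes W$. Let $R$ be the path algebra on the unmarked letters and the
marked letters that leave a level of $j$, so that $I_j^*=Re_j$. The annihilator
of $\ker\Psi$ is the image of $\Psi^*$. This is the $e_j$-component of the right
submodule of $Y^*\otimes R$ generated by the coordinates of $\psi$.

Let $V=Y^*\otimes(\Pi\cap R)$ and let $V_0$ be the span of these coordinates.
Replace $V_0$ with $(V_0+\sum V_0c)\cap V$ until it stabilizes, which takes at
most $\dim V$ steps. By Lemma \ref{fold}, the result is the intersection of the
submodule with $V$. Every step is linear algebra in dimension $(n+N)^{O(L)}$.
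The same is true of the computation of $\Theta[e_i|a|e_j]$, by the formulas in
Lemma \ref{kappa}.
\end{proof}

\section{Application: Tensor Products of $A_\infty$-Algebras}

We first pass from directed categories to algebras. We use the $A_\infty$-category
$\Tw$ of twisted complexes, whose homotopy category is triangulated and which is
functorial for $A_\infty$-functors \cite[Chapter I]{Seidel}.

\begin{definition}
A strictly unital augmented $A_\infty$-algebra $A=\kk1\oplus\overline A$ is
\emph{nilpotent of height at most $h$} if there is a filtration
$\overline A=F^1\supset\dots\supset F^{h+1}=0$ such that
$m_q(F^{w_1},\dots,F^{w_q})\subset F^{w_1+\dots+w_q}$ for all $q\ge1$. We always
take $h\ge2$.
\end{definition}

This holds when $\overline A$ lies in degrees $1,\dots,h$: let $F^w$ consist of
the cycles of degree $w$ and all elements of higher degree. It also holds when
$\overline A$ lies in cohomological degrees $2,\dots,h+1$: let
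$F^w=\overline A^{\,>w}$.

\begin{theorem}\label{algebra}
Let $A$ be nilpotent of height at most $h$ and of size at most $N$. There is an
$A_\infty$-quasi-isomorphism from $A$ to a DG algebra $E$ of dimension
$(h+N)^{O(\log h)}$. Both $E$ and the induced isomorphism on homology can be
computed in time $(h+N)^{O(\log h)}$.
\end{theorem}

\begin{proof}
Put $F^w=A$ for $w\le0$. Following \cite{KL}, let $\mathcal O$ be the
$A_\infty$-category with objects $O_0,\dots,O_{h+1}$, with
$\hom(O_i,O_j)=F^{j-i}$, and with the operations of $A$. For $i\le j$, let
$O_{i,j}\in\Tw\mathcal O$ be the cone of $1:O_j\to O_i$. Put $K_i=O_{i,i+1}$ and
$X=O_{0,h+1}$.

The complex $\hom(O_r,K_i)$ is quasi-isomorphic to $F^{i-r}/F^{i-r+1}$, which is
$0$ for $i<r$ and $\kk$ for $i=r$. Hence
\begin{equation}\label{exceptional}
H\hom(K_r,K_i)=0\quad(i<r),\qquad H\hom(K_r,K_r)=\kk .
\end{equation}
By the octahedral axiom, $O_{i,j}$ is an iterated extension of
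$K_i,\dots,K_{j-1}$. Since $\hom(O_0,O_{h+1})=0$, we have $\hom(O_0,X)=A$, and
restriction along $O_0\to X$ is a strict surjective morphism $\End(X)\to A$. Its
kernel is a shifted cone of the identity of $A$, so it is a quasi-isomorphism.

Let $\mathcal D$ be the directed subcategory of $\Tw\mathcal O$ on the ordered
list of objects $O_0,K_0,\dots,K_h,X$. Its morphisms are matrices of order
$O(h)$ with entries in $A$. The twisting elements are strict units, so they
contribute only to $m_1$. Hence the $m_q$ with $q\ge2$ factor through the graded
matrix algebra of the same order over a recognizer of $A$, and $\mathcal D$ has
size $O(h^2N)$. Theorem \ref{main} gives $E(\mathcal D)$ and an
$A_\infty$-functor $\Tw E(\mathcal D)\to\Tw\mathcal O$. By
(\ref{exceptional}), this functor is a quasi-isomorphism on $\hom(Y,Y')$
whenever $Y$ is built from $O_0$ and the $K_i$, and $Y'$ is built from the $K_i$
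and $X$.

We now resolve $X$ by the $K_i$ inside $\Tw E(\mathcal D)$. Start with
$X_{h+1}=0$. Given $\xi_{r+1}:X_{r+1}\to X$, choose cycles representing a basis
of $H\hom(K_r,\operatorname{Cone}\xi_{r+1})$. Attach the corresponding shifted
copies of $K_r$ to $X_{r+1}$ to obtain $\xi_r:X_r\to X$. By
(\ref{exceptional}), $\hom(K_i,\operatorname{Cone}\xi_r)$ is acyclic for all
$i\ge r$. Together with the fact that $X_r$ is built from $K_r,\dots,K_h$, this
determines the image of the triangle of $\xi_r$ in $\Tw\mathcal O$: it is
$O_{r,h+1}\to X\to O_{0,r}$. Since $H\hom(K_r,O_{0,r+1})=\kk$, exactly one copy
of $K_r$ is attached at each step. Moreover, $\xi_0$ becomes an isomorphism.

So $E=\End(X_0)$ is a DG algebra quasi-isomorphic to $\End(X)$ and hence to $A$,
and $\dim E\le h+1+\dim E(\mathcal D)$. Choose a cycle $\alpha:O_0\to X_0$ such
that $\alpha\xi_0$ represents $1\in H(A)=H\hom(O_0,X)$. Then
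$f\mapsto\alpha f\xi_0$ induces the isomorphism $H(E)\cong H(A)$. All choices
are made by linear algebra in $E(\mathcal D)$.
\end{proof}

\begin{corollary}
Let $X$ be a finite CW complex of dimension $h\geq2$ with one $0$-cell and no
$1$-cells. Suppose that an Adams--Hilton model of $X$ over $\kk$ is written with
$\ell$ symbols. Then the cochain algebra $C^*(X;\kk)$ is quasi-isomorphic to a
DG algebra of dimension $(h+\ell)^{O(\log h)}$.
\end{corollary}

\begin{proof}
An Adams--Hilton model \cite{AH} is a free DG algebra quasi-isomorphic to the
cobar construction on $C_*(X;\kk)$ (see \cite{FHT}). By bar-cobar duality, its
differential dualizes to an $A_\infty$-structure on the cellular cochains that
is quasi-isomorphic to $C^*(X;\kk)$. This structure has height at most $h$, and
it has size $O(\ell^2)$ by Example \ref{sizes}.
\end{proof}

Let $A\otimes_\Delta B$ be the tensor product defined by the Saneblidze--Umble
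diagonal $\Delta$. An $A_\infty$-morphism $f:A\to A'$ induces an
$A_\infty$-morphism $A\otimes_\Delta B\to A'\otimes_\Delta B$ with linear part
$f_1\otimes1$ \cite{SU1}, \cite{LM}.

\begin{theorem}\label{tensor}
Let $A$ be as in Theorem \ref{algebra}, and let $B$ be any $A_\infty$-algebra of
size at most $M$. The complex $A\otimes B$ carries an $A_\infty$-structure
$\{m_q\}$ with the following properties.
\begin{enumerate}
\item[(a)] There is an $A_\infty$-quasi-isomorphism from it to
$A\otimes_\Delta B$ that induces the identity on homology.
\item[(b)] Given $A$, $B$ and $x_1,\dots,x_q\in A\otimes B$, one can compute
$m_q(x_1,\dots,x_q)$ in time $(h+N)^{O(\log h)}(qM)^{O(1)}$. For fixed $A$ and
$B$, the operation $m_q$ has an arithmetic circuit of this size.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f:A\to E$ be given by Theorem \ref{algebra}. Since $E$ is a DG algebra, the
only term of $\Delta$ that acts nontrivially on $E\otimes B$ in arity $q\geq2$
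is the product of a vertex with the top cell. Thus
\[
m_q(u_1\otimes y_1,\dots,u_q\otimes y_q)=\pm\,u_1\cdots u_q\otimes m_q(y_1,\dots,y_q).
\]
After suspension, these operations factor as $\beta([v_1]\cdots[v_q])$, where
$[v]$ is the image of $v$ in the graded algebra $E\otimes\Gamma_B$ and
$\Gamma_B$ is a recognizer of $B$.

By linear algebra, find a chain map $\iota:A\to E$ inducing $H(f_1)$, a homotopy
inverse $\pi$, and a homotopy $\eta$ between $\iota\pi$ and $1$. Tensor these
with $B$ and transfer the structure of $E\otimes_\Delta B$ to $A\otimes B$. By
\cite{Markl}, $\iota\otimes1$ extends to an $A_\infty$-quasi-isomorphism.
Composing it with a homotopy inverse of
$A\otimes_\Delta B\to E\otimes_\Delta B$ proves (a).

The transferred operation is the sum over planar trees with $\iota$ at the
leaves, $\eta$ on the internal edges and $\pi$ at the root. Work with
suspensions and absorb a sign into $\eta$. Put $v_{i,i}=\iota x_i$ and
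$R_{i,i}=0$, and for $i<j$ put
\[
R_{i,j}=\sum_{i\le k<j}\bigl([v_{i,k}]+R_{i,k}\bigr)\,[v_{k+1,j}]\in E\otimes\Gamma_B,
\qquad v_{i,j}=\eta\beta(R_{i,j}).
\]
Then $R_{i,j}$ is the sum, over all subdivisions of $\{i,\dots,j\}$ into two or
more intervals, of the products of the corresponding elements $[v]$. So the sum
over trees is $\pi\beta(R_{1,q})$. The recursion uses $O(q^3)$ multiplications
in $E\otimes\Gamma_B$ and no divisions, which proves (b).
\end{proof}

When $A$ and $B$ are minimal, the map in (a) is an $A_\infty$-isomorphism whose
linear part is the identity. When $A$ is not nilpotent, Theorem \ref{main} still
applies to the directed category with $n$ objects and $A(i,j)=A$ for all $i<j$.
This category has size at most $n^2N$ and contains the defining systems of all
Massey products of length less than $n$.

\section{Appendix: The Diagonal and the Permanent}

We show that the operations $\Phi^q$ of $A\otimes_\Delta B$ are themselves hard
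to evaluate. By \cite{SU2}, the diagonal of the top cell of the associahedron
with $q$ leaves is
\begin{equation}\label{magic}
\sum\pm\,F\otimes G,\qquad\dim F+\dim G=q-2,\quad\max F\le\min G,
\end{equation}
where $F$ and $G$ are faces and $\le$ is the Tamari order, generated by
$(xy)z\le x(yz)$.

\begin{proposition}
Let $m\ge2$ and $q=2m(m+1)+1$, and let $(M_{ij})$ be an $m\times m$ matrix of
variables. There are nilpotent $A_\infty$-algebras $A$ and $B$ of size and
height polynomial in $m$, and elements $x_1,\dots,x_q$ of $A\otimes B$ with
coordinates among $0$, $1$ and the $M_{ij}$, such that one coordinate of
$\Phi^q(x_1,\dots,x_q)$ is $\pm\per(M_{ij})$.
\end{proposition}

\begin{proof}
Put $\nu=m(m+1)$ and label the leaves $l_\nu,\dots,l_1,c,r_1,\dots,r_\nu$. We
build two trees outward from $c$, writing $-$ for the part already built. The
nodes of $F$ are $(l_t,-,r_t)$ for $1\le t\le\nu$. The nodes of $G$ are
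$(c,r_1,\dots,r_m)$, then $(l_t,-,r_{t+m})$ for $1\le t\le m^2$, and then
$(l_t,-)$ for $m^2<t\le\nu$. So $\dim F=\nu$ and $\dim G=\nu-1$.

Describe a binary tree built outward from $c$ by the order in which left and
right leaves are attached. Then
\[
\max F=(\mathrm{RL})^\nu,\qquad
\min G=\mathrm R^m(\mathrm{LR})^{m^2}\mathrm L^m .
\]
The second word arises from the first by replacements
$\mathrm{LR}\to\mathrm{RL}$, each of which increases the Tamari order. Hence
$F\otimes G$ occurs in (\ref{magic}).

Give both algebras generators $c$, $l_t^\sigma$ and $r_t^\sigma$ of degree $0$,
where $\sigma\in\{0,1,*\}$. In $A$, put $c_0=c$ and adjoin generators $c_t$ with
\[
m_3(l_t^\sigma,c_{t-1},r_t^\sigma)=c_t .
\]
In $B$, adjoin generators $c_t^0$ and $c_t^1$ with
\begin{gather*}
m_{m+1}(c,r_1^0,\dots,r_m^0)=c_0^0,\qquad
m_2(l_t^\sigma,c_{t-1}^0)=c_t^0\quad(t>m^2),\\
m_3(l_t^\sigma,c_{t-1}^b,r_{t+m}^{\sigma'})=c_t^{b'}\quad(t\le m^2).
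\end{gather*}
The last operation is subject to the following rules. The pair
$(\sigma,\sigma')$ is one of $(0,0)$, $(0,*)$, $(*,1)$, $(1,1)$. Let $\hat b=b+1$
if $\sigma'=*$, and $\hat b=b$ otherwise. If $m\nmid t$, then $b'=\hat b\le1$. If
$m\mid t$, then $\hat b=1$ and $b'=0$. All other values on these generators are
zero.

These operations need not satisfy Stasheff's relations, so we complete them.
Dually, they assign a noncommutative polynomial $Qv$ to each variable $v$.
Adjoin a new variable $v'$ for each $v$, and define a derivation by
$dv=Qv+v'$ and $dv'=-d(Qv)$. The derivation $d^2$ vanishes on each $v$, and
hence on each $v'$. Dualizing and adjoining units, we obtain $A_\infty$-algebras
$A$ and $B$ of polynomial size. Counting leaves shows that their heights are at
most $q$. In arities $\ge2$, the coefficients of the original generators are
unchanged.

Take as inputs the elements $\sum_\sigma l_t^\sigma\otimes l_t^\sigma$,
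$c\otimes c$ and $\sum_\sigma r_t^\sigma\otimes r_t^\sigma$, except that the term
$r_{im+j}^*\otimes r_{im+j}^*$ is multiplied by $M_{ij}$ for $1\le i,j\le m$.
Only $F\otimes G$ contributes to the coefficient of $c_\nu\otimes c_\nu^0$. The
tree $F$ forces $l_t$ and $r_t$ to carry the same label $\sigma_t$. Arrange the
labels in rows $0,\dots,m$ of length $m$. The tree $G$ forces row $0$ to vanish,
each later row to contain exactly one $*$, and each column to read
$0,\dots,0,*,1,\dots,1$. Such arrays correspond to permutations $\pi$, and have
weight $\prod_iM_{i\pi(i)}$. They all have the same sign, because degrees do not
depend on labels.
\end{proof}

Thus $\Phi^q$ cannot satisfy the bound of Theorem \ref{tensor}(b) unless the
$m\times m$ permanent has arithmetic circuits of size $m^{O(\log m)}$. In
characteristic $\ne2$, this would contradict the quasi-polynomial form of
Valiant's hypothesis \cite{Valiant}. The augmentation ideals in this example are
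acyclic, so the difficulty comes from the formula rather than from the homotopy
types.

\end{document}
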